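# A Short Proof of Approximately Optimal Robust Persuasion in Markov Persuasion Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Markov persuasion process with endogenous beliefs, the sender's recommendations determine both how the state evolves and what the receivers believe about it. Iyer, Xu and Zu (2023) proved that a history-independent mechanism can be persuasive for every prior within distance $\epsilon$ of its invariant distribution, while losing only an $O(\epsilon)$ fraction of the optimal payoff. We give a short proof of their theorem, with a better constant. We average the optimal invariant distribution with those of policies that depart from the receiver's preferred action at a single state. The average is automatically invariant, and its robustness follows by comparing two linear bounds. No splitting lemma, auxiliary linear program or continuity estimate for Bayes' rule is needed. We also settle an ambiguity in the theorem's regularity assumption.

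## 1 Introduction

A platform that advises its users also changes the system on which it advises them. When a dispatcher sends drivers to a neighborhood, tomorrow's supply there depends on today's advice, and so do the expectations of tomorrow's drivers. Those drivers may also remember something of the past. Advice meant for them should therefore remain credible when their beliefs differ slightly from the long-run average.

Iyer, Xu and Zu [6] model this situation as a Markov persuasion process. Their main theorem bounds the cost of such robustness. The difficulty is that making a recommendation more convincing changes the dynamics, and with them the prior around which robustness is required.

Their proof moves each posterior into the interior of its best-response region, which destroys stationarity. It restores stationarity through extra state-revealing signals, whose weights solve an auxiliary linear program. A Markovian splitting lemma then produces a mechanism, and a continuity estimate for Bayes' rule verifies its robustness.

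We use only perturbations that are already stationary, so there is nothing to restore. This yields three results.

1. **A direct proof.** One explicit convex combination defines the mechanism. The proof (Appendix A) uses no result of [6]. Its only outside input on Markov chains is that a finite irreducible chain has a unique stationary distribution, which is positive.

2. **A stronger bound.** The relative loss is at most $\epsilon|A_+|R/D$. Here $|A_+|$ counts the actions used at the optimum, $R$ is a mean return time, and $D$ is the regularity radius. This implies the theorem of [6] on its whole range of $\epsilon$.

3. **The meaning of regularity.** The proof in [6] uses entire $\ell_1$-balls inside the best-response regions, and so do we. If these balls may be truncated by the boundary of the simplex, we show that the constant stated in [6] is false, and we give a corrected bound.

## 2 Literature Survey

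This note draws on two lines of work in Bayesian persuasion [8].

**Markov persuasion.** Gan et al. [5] and Wu et al. [13] study controlled chains in which the receivers' priors are exogenous. The endogenous model and the theorem reproved here are due to Iyer, Xu and Zu [6]. We know of no proof of that theorem other than theirs.

Describing policies by their state-action frequencies is classical [11, 12], and appears in persuasion in [2, 6]. Mixing with a strictly feasible point is the usual Slater argument of constrained control [1]. The relation between stationary probabilities and return times is due to Kac [7]. Our Lemma 1 uses the same kind of singular-value estimate as [6, Appendix B], but only to compare constants. It plays no part in the construction.

**Robust persuasion.** For an exogenous prior, Zu, Iyer and Xu [14] introduced the regularity assumption and proved that the cost of robustness is linear in the radius. The use of the interior beliefs $\eta_a$ below comes from them. Li and Lin [9, 10] develop this construction further.

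The argument closest to ours is that of Wu et al. [13, Lemma 6.5 and Appendix A.2]. For an exogenous prior, they mix the optimal scheme with an auxiliary scheme and work with unnormalized posteriors. We use both ideas. Chen and Lin [3] mix with full revelation, assuming that every action is uniquely optimal at some state.

These mixture arguments keep the prior fixed, which is not possible in general when actions affect transitions. Our addition is to mix invariant distributions, using single-state deviations to insert the beliefs $\eta_a$ while preserving stationarity.

## 3 Model

We recall the part of the model of [6] that the theorem concerns. The state space $\Omega$ and the action set $A$ are finite, with $n=|\Omega|\ge 2$. In each period the sender sees the state $\omega$ and recommends an action to a new receiver. If the receiver plays $a$, she gets $u(\omega,a)$, the sender gets $v(\omega,a)\in[0,1]$, and the next state has law $p(\cdot\mid\omega,a)$.

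Write $\partial u(\omega,a,a')=u(\omega,a)-u(\omega,a')$. Distributions on $\Omega$ are row vectors, $e_\omega$ is the point mass at $\omega$, and $\langle\cdot,\cdot\rangle$ is the standard inner product.

### 3.1 Signaling Mechanisms and Invariant Distributions

A signaling mechanism $\sigma$ draws its recommendation as a function of the current state and a fixed finite number of past state-action pairs. The history-independent mechanisms $\sigma(a\mid\omega)$ form the class $\Sigma_0$.

Let $\mathsf{Inv}(\sigma)\in\Delta(\Omega\times A)$ be the stationary law of the current state-action pair when recommendations are followed. If there are several, take the one best for the sender. The sender's payoff is the mean of $v$ under this law.

**Assumption 1 (Unichain).** Every $\sigma\in\Sigma_0$ induces an irreducible, aperiodic chain on $\Omega$.

For $\pi\in\Delta(\Omega\times A)$, let $\pi_\Omega$ be its state marginal. Call $\pi$ *balanced* if
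$$\pi_\Omega=\sum_{\omega,a}\pi(\omega,a)\,p(\cdot\mid\omega,a).\tag{1}$$
Every $\mathsf{Inv}(\sigma)$ is balanced, by stationarity.

Conversely, a balanced $\pi$ defines a mechanism $\sigma\in\Sigma_0$ by
$$\sigma(a\mid\omega)=\pi(\omega,a)/\pi_\Omega(\omega),\tag{2}$$
with an arbitrary choice where the denominator vanishes. Equation (1) says that $\pi_\Omega$ is stationary under $\sigma$. By Assumption 1, $\pi_\Omega$ is therefore positive and $\mathsf{Inv}(\sigma)=\pi$.

### 3.2 Beliefs and Robust Persuasiveness

In the no-history model $\Phi_{\mathsf{no}}$, the receiver's prior is the stationary law. If $\pi=\mathsf{Inv}(\sigma)$, her posterior after the recommendation $a$ is proportional to $\pi(\cdot,a)$. Thus $\sigma$ is persuasive exactly when
$$\sum_\omega\pi(\omega,a)\,\partial u(\omega,a,a')\ge0\qquad\text{for all }a,a'.\tag{3}$$
The optimal payoff $\mathsf{OPT}(\Phi_{\mathsf{no}})$ is consequently the maximum of $\sum\pi(\omega,a) v(\omega,a)$ over the polytope of distributions satisfying (1) and (3).

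A mechanism $\sigma\in\Sigma_0$ with $\pi=\mathsf{Inv}(\sigma)$ is *$\epsilon$-robustly persuasive*, written $\sigma\in\mathsf{RP}(\epsilon)$, if
$$\sum_\omega\mu(\omega)\,\sigma(a\mid\omega)\,\partial u(\omega,a,a')\ge0\tag{4}$$
for all $a,a'$ and all $\mu\in\Delta(\Omega)$ with $\|\mu-\pi_\Omega\|_1\le\epsilon$. For $\epsilon>0$, such a mechanism also persuades receivers who see the history with a long enough lag, because their priors converge uniformly to $\pi_\Omega$ as the lag grows.

Let $\mathcal P_a\subseteq\Delta(\Omega)$ be the set of beliefs at which $a$ is a best response. The second assumption of [6] is that each $\mathcal P_a$ contains an $\ell_1$-ball of radius $D$.

**Assumption 2 (Regularity).** There are $D>0$ and beliefs $\eta_a$, $a\in A$, such that $\eta_a+d\in\mathcal P_a$ whenever $\sum_\omega d(\omega)=0$ and $\|d\|_1\le D$.

## 4 Approximately Optimal Robust Persuasion via Single-state Deviations

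Fix the invariant distribution $\pi$ of any optimal mechanism under $\Phi_{\mathsf{no}}$. Let $A_+$ be the set of actions it recommends with positive probability, and let $w_{\min}$ be the least of these probabilities.

For each state $\omega$, fix a receiver-optimal action $a_\omega$, and call the pair $(\omega,a_\omega)$ *truthful*. Let $P_f(\omega,\cdot)=p(\cdot\mid\omega,a_\omega)$, with stationary distribution $\nu_f$. Put $\tau=\max_\omega1/\nu_f(\omega)$, and let $s_f$ be the smallest positive singular value of $I-P_f$.

### 4.1 The Mechanism and Its Payoff

For a pair $x=(\omega,a)$, consider the policy that plays $a$ at $\omega$ and is truthful at every other state. It need not be persuasive. Let $\rho_x\in\Delta(\Omega\times A)$ be its invariant distribution. Assumption 1 gives $\rho_x(x)>0$, so we may define
$$R_x=1/\rho_x(x),\qquad R=\max_xR_x .$$
The measure $R_x\rho_x$ puts mass one on $x$ and all its remaining mass on truthful pairs. One can picture it as a round trip of mean length $R_x$: play $a$ at $\omega$, then be truthful until the chain returns to $\omega$.

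**Theorem 1.** *Under Assumptions 1 and 2, for every $0\le\epsilon\le D/(|A_+|R)$ there is a mechanism $\widehat\sigma\in\mathsf{RP}(\epsilon)$ with payoff at least*
$$\Big(1-\frac{\epsilon\,|A_+|\,R}{D}\Big)\,\mathsf{OPT}(\Phi_{\mathsf{no}}).$$

The mechanism is obtained through (2) from
$$\widehat\pi=(1-\lambda)\,\pi+\frac{\epsilon}{D}\sum_{a\in A_+}\sum_{\omega}\eta_a(\omega)\,R_{\omega,a}\,\rho_{\omega,a},
\qquad
\lambda=\frac{\epsilon}{D}\sum_{a\in A_+}\sum_\omega\eta_a(\omega)\,R_{\omega,a}.\tag{5}$$
The first steps of the round trips add $(\epsilon/D)\eta_a$ to the recommendation $a$. This is enough slack to absorb an error of $\epsilon$ in the prior. The remaining steps are truthful, so they can only help persuasiveness. Given $\pi$ and the $\eta_a$, computing (5) requires only the stationary distributions of $n|A_+|$ chains on $\Omega$.

The next lemma expresses $R$ in the parameters of [6].

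**Lemma 1.** *We have $R\le 1+\sqrt2\,(\tau+\sqrt n)/s_f$.*

Together these give the main theorem of [6, Section 5.2].

**Corollary 1 (Iyer, Xu and Zu).** *Under Assumptions 1 and 2, let $0\le\epsilon<\dfrac{s_fw_{\min}D}{2\,(s_f+2(1+\tau)\sqrt n)}$. Then some $\widehat\sigma\in\mathsf{RP}(\epsilon)$ has payoff at least $(1-\Lambda)\,\mathsf{OPT}(\Phi_{\mathsf{no}})$, where*
$$\Lambda=\frac{2\epsilon}{w_{\min}D}\Big(1+\frac{2(1+\tau)\sqrt n}{s_f}\Big).$$

Our bound replaces $1/w_{\min}$ by $|A_+|$, which can be arbitrarily smaller. It also replaces the product $(1+\tau)\sqrt n$ by the sum $\tau+\sqrt n$. The three proofs are in Appendix A.

### 4.2 Intricacies of the Regularity Assumption

This subsection is not needed for the results above. In [6], the symbol $\mathsf B_1$ denotes both the ball in the regularity assumption and a ball of priors intersected with the simplex.

The proof there uses the fact that, for $\mu\in\mathcal P_a$, the set $\mathcal P_a$ contains the ball of radius $\delta D$ about $(1-\delta)\mu+\delta\eta_a$. This holds for entire balls, as in Assumption 2, but can fail for truncated ones. The next result shows that no proof can avoid the distinction.

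Call an instance *weakly $D$-regular*, for $0<D\le2$, if there are beliefs $\eta_a$ such that every **belief** within $\ell_1$-distance $D$ of $\eta_a$ lies in $\mathcal P_a$.

**Proposition 1.**

*(i) Weak $D$-regularity implies Assumption 2 with radius $D/n$. Hence Theorem 1 and Corollary 1 hold with $D/n$ in place of $D$.*

*(ii) For each $m\ge4$ there is a weakly $(1/m)$-regular instance satisfying Assumption 1, with*
$$n=\tau=R=m+1,\qquad \mathsf{OPT}(\Phi_{\mathsf{no}})=w_{\min}=|A_+|=s_f=1,$$
*in which every mechanism in $\mathsf{RP}(16/m^3)$ has payoff at most $1/2$.*

In (ii), taking $D=1/m$ and $\epsilon=16/m^3$ gives $\Lambda=O(m^{-1/2})$. So Corollary 1 would be false for large $m$ if truncated balls were allowed with the same $D$.

For these instances, the loss bound that (i) gives through Theorem 1 is $\epsilon n|A_+|R/D\le25$, while the true loss is at least $1/2$. The extra factor $n$ in that bound therefore cannot be replaced by $o(n)$. The proof is in Appendix B.

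## 5 Conclusion

Once the prior is endogenous, the natural objects to mix are invariant distributions. Single-state deviations supply enough of them to place any desired belief behind any recommendation, at a cost measured by a return time. This gives the theorem of Iyer, Xu and Zu with a shorter proof and a smaller loss. We have not determined whether the dependence on $|A_+|$ is optimal.

## A Proofs from Section 4.1

**Proof of Theorem 1.** In (5) we have $\lambda\le\epsilon|A_+|R/D\le1$. So $\widehat\pi$ is a convex combination of balanced distributions, and is itself balanced. The mechanism $\widehat\sigma$ given by (2) then has $\mathsf{Inv}(\widehat\sigma)=\widehat\pi$. Since $v\ge0$, its payoff is at least $(1-\lambda)\mathsf{OPT}(\Phi_{\mathsf{no}})$.

It remains to check (4). Each $R_x\rho_x$ has mass one at $x$ and is otherwise supported on truthful pairs. Hence
$$\widehat\pi(\cdot,a)=(1-\lambda)\,\pi(\cdot,a)+\frac{\epsilon}{D}\,\mathbf 1\{a\in A_+\}\,\eta_a+t_a,\tag{6}$$
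where $t_a\ge0$ is supported on the states with $a_\omega=a$.

Fix $a,a'$ and a belief $\mu$ with $\|\mu-\widehat\pi_\Omega\|_1\le\epsilon$. Put
$$h(\omega)=\partial u(\omega,a,a'),\qquad g(\omega)=\widehat\sigma(a\mid\omega)\,h(\omega),\qquad M=\max h-\min h.$$
We must show that $\langle\mu,g\rangle\ge0$. If $a\notin A_+$, then by (6) $a$ is recommended only where it is receiver-optimal, so $g\ge0$. Assume now that $a\in A_+$.

*The slack is at least $\epsilon M/2$.* In $\eta_a$, move mass $D/2$ from a maximizer of $h$ to a minimizer. The result lies in $\mathcal P_a$ by Assumption 2, so $\langle\eta_a,h\rangle\ge DM/2$. The first and last terms of (6) have nonnegative inner product with $h$, by (3) and by the optimality of $a_\omega$. Therefore
$$\langle\widehat\pi_\Omega,g\rangle=\langle\widehat\pi(\cdot,a),h\rangle\ge\frac{\epsilon}{D}\langle\eta_a,h\rangle\ge\frac{\epsilon M}{2}.$$

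*Changing the prior costs at most $\epsilon M/2$.* Since $\langle\eta_{a'},h\rangle\le0\le\langle\eta_a,h\rangle$, the interval $[\min h,\max h]$ contains $0$. It therefore contains every value of $g$. The belief $\mu$ is obtained from $\widehat\pi_\Omega$ by moving mass at most $\epsilon/2$, so
$$\langle\mu,g\rangle\ge\langle\widehat\pi_\Omega,g\rangle-\frac{\epsilon M}{2}\ge0.\qquad\blacksquare$$

**Proof of Lemma 1.** Fix $x=(\omega,a)$, and write the state marginal of $R_x\rho_x$ as $e_\omega+y$. Then $y(\omega)=0$ and $R_x=1+\sum_{\omega'}y(\omega')$. The balance equation (1) for $\rho_x$ reads $e_\omega+y=p(\cdot\mid x)+yP_f$. Hence
$$\|y(I-P_f)\|_2=\|p(\cdot\mid x)-e_\omega\|_2\le\sqrt2 .$$
By irreducibility, $\nu_f$ spans the left null space of $I-P_f$ [4, Chapter 1]. Write $y=c\,\nu_f+r$ with $r\perp\nu_f$. The definition of $s_f$ gives $\|r\|_2\le\sqrt2/s_f$. From $y(\omega)=0$ we get $c=-r(\omega)/\nu_f(\omega)\le\tau\|r\|_2$. Thus
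$$R_x-1=c+\sum_{\omega'}r(\omega')\le(\tau+\sqrt n)\,\|r\|_2\le\frac{\sqrt2\,(\tau+\sqrt n)}{s_f}.\qquad\blacksquare$$

**Proof of Corollary 1.** The hypothesis on $\epsilon$ says exactly that $\Lambda<1$. We have $|A_+|\le1/w_{\min}$, and Lemma 1 gives $R\le1+2(1+\tau)\sqrt n/s_f$. So $\epsilon|A_+|R/D\le\Lambda/2<1$, and Theorem 1 applies. $\blacksquare$

## B Proofs from Section 4.2

**Proof of Proposition 1.** Let $U$ be the uniform distribution on $\Omega$.

(i) Put $\eta_a'=(1-D/2)\eta_a+(D/2)U$. If $d$ sums to zero and $\|d\|_1\le D/n$, then $\|d\|_\infty\le D/(2n)$, so $\beta=U+2d/D$ is a belief. Then $\eta'_a+d=(1-D/2)\eta_a+(D/2)\beta$ is a belief within distance $D$ of $\eta_a$, and so lies in $\mathcal P_a$.

(ii) Let $\Omega=A=\{0,\dots,m\}$ and $p(\cdot\mid\omega,a)=U$ for all $\omega,a$. Every mechanism has state marginal $U$, and $I-P_f$ is an orthogonal projection. So $\tau=R=n$ and $s_f=1$.

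Let $v(\omega,a)=\mathbf 1\{a=0\}$ and $u(\cdot,0)=0$. For $j\ge1$ let
$$u(0,j)=-1,\qquad u(j,j)=m-m^2,\qquad u(i,j)=m\quad(i\notin\{0,j\}).$$
Since $\sum_\omega u(\omega,j)=-1$ for $j\geq 1$, always recommending $0$ is persuasive. Hence $\mathsf{OPT}(\Phi_{\mathsf{no}})=w_{\min}=|A_+|=1$.

*Weak regularity.* Take $\eta_0=e_0$, and for $j\ge1$ let $\eta_j$ be uniform on $\{1,\dots,m\}\setminus\{j\}$. Two beliefs within distance $1/m$ differ by at most $1/(2m)$ on every event.

- If $\|\mu-\eta_0\|_1\le1/m$, then each $j\ge1$ has $\langle\mu,u(\cdot,j)\rangle\le-(1-\frac1{2m})+\frac12<0$. So $\mu\in\mathcal P_0$.
- If $\|\mu-\eta_j\|_1\le1/m$ with $j\ge1$, then $\langle\mu,u(\cdot,j)\rangle\ge m-\frac{m^2}{2m}>0$. For $i\notin\{0,j\}$ we also have $\mu(i)\ge\frac1{m-1}-\frac1{2m}\ge\frac1{2m}\ge\mu(j)$, so $\langle\mu,u(\cdot,j)-u(\cdot,i)\rangle=m^2(\mu(i)-\mu(j))\ge0$. So $\mu\in\mathcal P_j$.

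*Payoff.* Let $\epsilon=16/m^3$, which is at most $2/n$ for $m\ge4$, and let $\sigma\in\mathsf{RP}(\epsilon)$. Write $q_\omega=\sigma(0\mid\omega)$ and $S=\sum_{j\ge1}q_j$. For each $j\ge1$, apply (4) with $a=0$, $a'=j$ and the belief $U+\frac\epsilon2(e_0-e_j)$. This gives
$$\frac1n\big(-q_0+mS-m^2q_j\big)+\frac\epsilon2\big(-q_0+m(m-1)q_j\big)\le0 .$$
Averaging over $j=1,\dots,m$ yields
$$\frac\epsilon2(m-1)S\le\Big(\frac1n+\frac\epsilon2\Big)q_0\le\frac2n.$$
Since $n^2(m-1)\ge m^3$, the sender's payoff is
$$\frac{q_0+S}{n}\le\frac1n+\frac{4}{\epsilon\,n^2(m-1)}\le\frac15+\frac14<\frac12.\qquad\blacksquare$$
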